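\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\Fq{\mathbb{F}_q}\def\Fb{\overline{\mathbb{F}}_q}
\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}\def\bbH{\mathbb{H}}
\def\bbQ{\mathbb{Q}}\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}
\def\bfG{\mathbf{G}}\def\bfT{\mathbf{T}}\def\fm{\mathfrak{m}}
\def\aff{{\rm aff}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\JL{{\rm JL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{counter}[subsection]{$\!\!$}
\newenvironment{Def}{\begin{counter} {\bf Definition.}}{\end{counter}}
\newenvironment{Prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
\newenvironment{Lem}{\begin{counter} {\bf Lemma.}}{\end{counter}}
\newenvironment{Cor}{\begin{counter} {\bf Corollary.}}{\end{counter}}
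\newenvironment{Th}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{Pt}{\begin{counter} \rm}{\end{counter}}

\title{\textbf{A mod $p$ Jacquet-Langlands correspondence for supersingular Hecke modules\\ and modular units on the Lubin-Tate space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field has characteristic $p$, and let $G$ be an absolutely almost simple, simply connected group over $F$. We parametrize the simple supersingular modules of the mod $p$ pro-$p$ Iwahori-Hecke algebra of $G(F)$ by a set of affine weights which is insensitive to the action of Frobenius. This gives a Jacquet-Langlands correspondence between all inner forms of $G$, and even between all its unramified forms. We also show that there is one such module fewer than there are elliptic $p$-regular conjugacy classes in $G(F)$. For $\GL_n$, the correspondence recovers Grosse-Kl\"onne's bijection with irreducible Galois representations and extends it to all inner forms. Finally, we realize this bijection geometrically, for every $F$ and $n$, by modular units of minimal weight on the Lubin-Tate space.
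\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\Fq$ of characteristic $p$. For a connected reductive group $G$ over $F$, let $\cH(G)$ be the pro-$p$ Iwahori-Hecke algebra of $G(F)$ over $\Fb$. Vign\'eras conjectured in \cite{V05}, and Ollivier proved in \cite{O10}, that $\cH(\GL_n)$ has as many simple supersingular modules of dimension $n$ as $\Gal(\overline{F}/F)$ has irreducible mod $p$ representations of dimension $n$, once the action of a uniformizer and the determinant of Frobenius are fixed. For $F/\bbQ_p$, Grosse-Kl\"onne turned this equality into a bijection, by writing down Lubin-Tate $(\varphi,\Gamma)$-modules \cite{GK16,GK20}. P\'epin and Schmidt interpolated the bijection for $n=2$ by a morphism of schemes, and observed that it is incompatible with Serre weights as soon as $q\neq p$ \cite{PS}; see \cite{S26} for a stratified version of their morphism in higher rank. So one would like to know where the bijection comes from, and what becomes of it for other groups.

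\vskip5pt
Our answer is that it is a case of a Jacquet-Langlands correspondence which exists in every type, and that this case is realized in the Lubin-Tate tower.

\vskip5pt
Let first $G$ be absolutely almost simple and simply connected, with no restriction on its splitting field or on $p$. We show that the simple supersingular $\cH(G)$-modules are parametrized by the $q$-restricted weights of the affine Dynkin diagram of $G$ over the completed maximal unramified extension $\breve F$ whose level is divisible by $q-1$, two extreme weights being omitted (Thm.~\ref{param}). This set does not involve the action of Frobenius on the diagram. Hence any two groups which become isomorphic over $\breve F$ have their simple supersingular modules in natural bijection (Cor.~\ref{JL}). We then count these modules, and prove that their number plus one is the number of elliptic conjugacy classes of elements of finite order prime to $p$ in $G(F)$ (Thm.~\ref{count}). This is an analogue of Brauer's theorem on the number of irreducible mod $p$ representations of a finite group.

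\vskip5pt
Next, we treat the inner forms of $\GL_n$. We obtain dimension-preserving bijections between the simple supersingular modules of all of them, and the modules of dimension $n$ correspond to the irreducible Galois representations of dimension $n$ (Thm.~\ref{inner}). For the split form, this is Grosse-Kl\"onne's bijection, up to duality and a twist (Prop.~\ref{GK}).

\vskip5pt
The last result describes the bijection without reference to weights or to $(\varphi,\Gamma)$-modules. Consider the invertible modular forms on the Lubin-Tate space of height $n$ with pro-$p$ Iwahori level. Every supersingular character of the affine Hecke algebra of $\GL_n(F)$ is the system of residual Hecke eigenvalues of such a form. The form of least weight is essentially unique. It transforms under the division algebra by the Jacquet-Langlands transfer of the character, and inertia acts on its value at a CM point by the character from which the Galois representation is induced (Thm.~\ref{LT}). When $F$ has characteristic $p$, it can be chosen to be a true Hecke eigenform.

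\vskip5pt
These results fall short of a mod $p$ Langlands correspondence for $G(F)$. They concern Hecke modules rather than smooth representations, and our correspondences are bijections, not functors. The geometric realization is obtained only for the pair formed by $\GL_n$ and a division algebra.

\vskip5pt
We rely on the classification of supersingular modules by Ollivier and Vign\'eras \cite{O14,V17}. The parametrization is modelled on Steinberg's restriction theorem for finite groups of Lie type \cite{St68}. For split groups over $\bbQ_p$, the coordinates of our weights are the integers $k_i$ of \cite{GK16,GK18}. The count by conjugacy classes follows the method of Kottwitz's Euler-Poincar\'e functions \cite{K88}. The modular units are monomials in the Oort-Tate parameters, as used at this level in \cite{HR12}, and we compute with them through Lubin's norm coordinates \cite{L67}. Supersingular modules of $\SL_n$ were related to Galois representations by Kozio\l{} \cite{Ko16}. A different mod $p$ Jacquet-Langlands map, on Grothendieck groups of finite groups, appears in \cite{GG15}.

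\vskip5pt
Notation: The prime $p$ and the characteristic of $F$ are arbitrary. We write $o_F$ for the ring of integers of $F$, fix a uniformizer $\pi$, and put $q=p^f$. The field $\Fb$ is the residue field of a fixed separable closure $\overline F$, and $\sigma$ is the arithmetic Frobenius of $\breve F/F$. All modules, characters and representations have coefficients in $\Fb$.

\section{Some reminders on supersingular Hecke modules}

\begin{Pt}
Let $G$ be a connected reductive group over $F$ whose derived group $G_{\rm der}$ is absolutely almost simple and simply connected. Let $I\subset G(F)$ be an Iwahori subgroup, $I_1$ its pro-$p$ radical, and $\bbT:=I/I_1$. The convolution algebra $\cH=\cH(G)$ is spanned by the characteristic functions $T_g$ of the double cosets $I_1gI_1$. It acts on the $I_1$-invariants of a representation by
$$T_gv=\sum_{g'\in I_1gI_1/I_1}g'v.$$
Let $\cH_\aff\subset\cH$ be the subalgebra of functions supported on the subgroup generated by the parahoric subgroups. It is all of $\cH$ if $G=G_{\rm der}$.
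\end{Pt}

\begin{Pt}\label{facts}
Suppose that $G_{\rm der}$ is isotropic, and let $\Sigma$ be the set of simple affine reflections. For $J\subsetneq\Sigma$, let $K_J\supset I$ be the corresponding parahoric subgroup, and $\bfG_J$ its reductive quotient over $\Fq$. We identify $\bbT$ with the group of points of a maximal torus of the Borel subgroup of $\bfG_J$ defined by $I$. For $s\in\Sigma$, let $\bfG_s^+\subset\bfG_{\{s\}}(\Fq)$ be the subgroup generated by the unipotent elements, and $\bbT_s:=\bbT\cap\bfG_s^+$. Put $T_s:=T_{n_s}$, where $n_s\in K_{\{s\}}$ is a representative of $s$ with image in $\bfG_s^+$. For a character $\chi$ of $\bbT$, let
$$\Sigma_\chi:=\{s\in\Sigma\ :\ \chi|_{\bbT_s}=1\}.$$
We will use the following three results.
\begin{itemize}
\item[(H1)] The characters $\Xi$ of $\cH_\aff$ correspond bijectively to the pairs $(\chi,\varepsilon)$ such that $\chi$ is a character of $\bbT$ and $\varepsilon\in\{0,-1\}^\Sigma$ is supported on $\Sigma_\chi$. Here $\Xi(T_x)=\chi(x)$ for $x\in\bbT$, and $\Xi(T_s)=\varepsilon_s$ \cite[Prop.~2.2]{V17}.
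\item[(H2)] Call $(\chi,\varepsilon)$ \emph{supersingular} unless $\Sigma_\chi=\Sigma$ and $\varepsilon$ is constant. A simple $\cH$-module is supersingular if and only if it contains a supersingular character of $\cH_\aff$ \cite[Thms.~6.15, 6.18]{V17}.
\item[(H3)] The irreducible representations of $\bfG_J(\Fq)$ correspond bijectively to the pairs formed by a character $\chi$ of $\bbT$ and a subset of $J\cap\Sigma_\chi$. This is due to Curtis and Richen, cf.~\cite[Thms.~6.10, 6.12]{CE04}.
\end{itemize}
\end{Pt}

\begin{Pt}\label{aniso}
If $G_{\rm der}$ is anisotropic, then $\cH$ and $\cH_\aff$ are the group algebras of $G(F)/I_1$ and of $\bbT$. In this case, we depart from the usual convention and call a character of $\bbT$ supersingular only if it is nontrivial on the image of $G_{\rm der}(F)$. We call a simple $\cH$-module supersingular if it contains such a character.
\end{Pt}

\begin{Pt}\label{galois}
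Let $y\in\overline F$ satisfy $y^{q^n-1}=-\pi$. The fundamental character $\omega_{nf}$ of inertia sends $\tau$ to the reduction of $\tau(y)/y$. A class $h\in\bbZ/(q^n-1)$ is \emph{$q$-primitive} if $h,qh,\ldots,q^{n-1}h$ are distinct. For such an $h$ and $z\in\Fb^\times$, there is a unique irreducible representation $\rho(h,z)$ of $\Gal(\overline F/F)$ whose restriction to inertia is $\bigoplus_{j=0}^{n-1}\omega_{nf}^{q^jh}$ and whose determinant takes the value $z$ on the geometric Frobenius corresponding to $\pi$. Every irreducible representation of dimension $n$ is of this form, and determines $z$ and the orbit $\{q^jh\}$, cf.~\cite[2.6]{PS}.
\end{Pt}

\section{The $q$-parametrization of supersingular characters}

In this section and the next one, $G$ is absolutely almost simple and simply connected. By (H2), the simple supersingular modules are then the supersingular characters.

\begin{Pt}
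The group $G_{\breve F}$ is quasi-split, and $I$ is the group of $\sigma$-fixed points of the Iwahori subgroup attached to a $\sigma$-stable alcove in the building of $G_{\breve F}$ \cite[1.10]{T79}. This alcove is a simplex. Let $\Delta$ be the set of its walls, i.e.\ the set of vertices of the affine Dynkin diagram of $G_{\breve F}$. If $\sigma$ acts transitively on $\Delta$, then $G$ is anisotropic. Otherwise, $\Sigma$ is the set of $\sigma$-orbits in $\Delta$ \cite[1.11]{T79}.

Let $\bfT$ be the reductive quotient of the special fibre of the Iwahori group scheme. It is a torus over $\Fq$, with $\bfT(\Fq)=\bbT$. The face of the alcove in the wall $i\in\Delta$ defines a parahoric subgroup of $G(\breve F)$, whose reductive quotient has semisimple rank one. Its positive coroot is a cocharacter $\alpha_i^\vee$ of $\bfT$ over $\Fb$, and
$$\sigma(\alpha_i^\vee(y))=\alpha_{\sigma(i)}^\vee(y^q)\qquad(y\in\Fb^\times).$$
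\end{Pt}

\begin{Lem}\label{coroots}
The $\alpha_i^\vee$ generate $X_*(\bfT)$. The relations between them are the multiples of a single relation $\sum_{i\in\Delta}c_i\alpha_i^\vee=0$, where the $c_i$ are positive integers with greatest common divisor $1$. One has $c_{\sigma(i)}=c_i$.
\end{Lem}

\begin{proof}
Let $S\subset G_{\breve F}$ be a maximal split torus whose apartment contains the alcove, so that $X_*(\bfT)=X_*(S)$. The roots and coroots of the reductive quotient attached to a facet are the gradients of the affine roots vanishing on it, and their relative coroots \cite[3.5.1]{T79}. The span $Y$ of the $\alpha_i^\vee$ is stable under the corresponding reflections, hence under the relative Weyl group. Every relative root is the gradient of an affine root \cite[1.6]{T79}, and every wall is conjugate under the affine Weyl group to an element of $\Delta$. So $Y$ contains all relative coroots. As $G_{\breve F}$ is quasi-split and simply connected, $X_*(S)$ has as a basis the sums over the Galois orbits of absolute simple coroots, and these sums are relative coroots. Thus $Y=X_*(S)$.

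For an invariant scalar product, the $\alpha_i^\vee$ are inward normal vectors to the faces of a simplex. They therefore satisfy a unique linear relation up to scaling, and its coefficients are nonzero of the same sign. The last assertion follows from uniqueness.
\end{proof}

\begin{Def}
A \emph{$q$-restricted weight} is a tuple $\lambda\in\{0,1,\ldots,q-1\}^\Delta$ whose \emph{level} $\sum_ic_i\lambda_i$ is divisible by $q-1$. We denote by $P(q)$ the set of $q$-restricted weights other than the two constant tuples $0$ and $q-1$.
\end{Def}

The set $P(q)$ depends only on $q$ and $G_{\breve F}$. If $G_{\breve F}$ is split, then the $c_i$ are the comarks of the affine Dynkin diagram, and the level is the usual level of a weight of the affine Kac-Moody algebra.

\begin{Pt}\textbf{The character attached to a weight.}\label{Xi}
By \ref{coroots}, we have an exact sequence of tori over $\Fb$
$$1\longrightarrow\bbG_m\longrightarrow\bbG_m^\Delta\longrightarrow\bfT\longrightarrow1,$$
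the two maps being $w\mapsto(w^{c_i})$ and $(y_i)\mapsto\prod_i\alpha_i^\vee(y_i)$. It is compatible with the Frobenius maps given by $w\mapsto w^q$ and $\sigma(y)_{\sigma(i)}=y_i^q$. Since $w\mapsto w^{q-1}$ is surjective on $\Fb^\times$, taking fixed points gives an exact sequence
\begin{equation}\label{cover}
1\longrightarrow\Fq^\times\longrightarrow\widetilde\bbT\longrightarrow\bbT\longrightarrow1,\qquad
\widetilde\bbT:=\{y\in(\Fb^\times)^\Delta\ :\ y_{\sigma(i)}=y_i^q\}.
\end{equation}
If $\lambda$ is a $q$-restricted weight, the character $y\mapsto\prod_iy_i^{\lambda_i}$ of $\widetilde\bbT$ is trivial on $\Fq^\times$, and so defines a character $\chi_\lambda$ of $\bbT$. If $G$ is anisotropic, put $\Xi_\lambda:=\chi_\lambda$. Otherwise, put $\Xi_\lambda:=(\chi_\lambda,\varepsilon(\lambda))$, where for an orbit $s\in\Sigma$
$$\varepsilon(\lambda)_s:=\begin{cases}-1&\text{if $\lambda_i=q-1$ for all $i\in s$,}\\ \ \ 0&\text{otherwise.}\end{cases}$$
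\end{Pt}

\begin{Th}\label{param}
The map $\lambda\mapsto\Xi_\lambda$ is a bijection from $P(q)$ onto the set of supersingular characters of $\cH(G)$.
\end{Th}

\begin{proof}
Choose a base point $i_s$ in each $\sigma$-orbit $s\subset\Delta$, and let $d_s$ be the length of $s$. Then $y\mapsto(y_{i_s})_s$ identifies $\widetilde\bbT$ with $\prod_s\bbF_{q^{d_s}}^\times$. For any $\lambda\in\{0,\ldots,q-1\}^\Delta$, the character $\prod_iy_i^{\lambda_i}$ restricts on the factor of index $s$ to the power map with exponent
$$\lambda(s):=\sum_{j=0}^{d_s-1}\lambda_{\sigma^j(i_s)}\,q^j.$$
By uniqueness of expansions in base $q$, the map $\lambda\mapsto(\lambda(s))_s$ is a bijection onto $\prod_s\{0,\ldots,q^{d_s}-1\}$. Each nontrivial character of $\bbF_{q^{d_s}}^\times$ has exactly one exponent in this range. The trivial character has two, namely $0$ and $q^{d_s}-1$, and the second one occurs exactly when $\lambda_i=q-1$ for all $i\in s$. Finally, the character of $\widetilde\bbT$ descends to $\bbT$ if and only if $q-1$ divides the level of $\lambda$.

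If there is only one orbit, this shows that $P(q)$ is in bijection with the nontrivial characters of $\bbT$, as required.

Suppose that there are several orbits, and let $s$ be one of them. The simple coroots of $\bfG_{\{s\}}$ are the $\alpha_i^\vee$ for $i\in s$. So $\bbG_m^s$ is a maximal torus of the simply connected cover $\bfG^{\rm sc}$ of its derived group, namely the inverse image of $\bfT$. The group $\bfG^{\rm sc}(\Fq)$ is generated by its unipotent elements \cite[12.4]{St68}, so its image is $\bfG_s^+$. Consequently, $\bbT_s$ is the image of the factor $\bbF_{q^{d_s}}^\times$ of $\widetilde\bbT$. By the first paragraph and (H1), the map $\lambda\mapsto\Xi_\lambda$ is therefore a bijection from the set of all $q$-restricted weights onto the set of all characters of $\cH(G)$. The character $\Xi_\lambda$ fails to be supersingular exactly when $\lambda(s)=0$ for all $s$, or $\lambda(s)=q^{d_s}-1$ for all $s$. These are the two weights removed in the definition of $P(q)$.
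\end{proof}

\begin{Cor}\label{JL}
Let $G'$ be a group over $F$ and $\psi:G_{\breve F}\to G'_{\breve F}$ an isomorphism. Then $\psi$ induces a bijection
$$\JL_\psi:\{\text{simple supersingular $\cH(G)$-modules}\}\stackrel{\sim}{\longrightarrow}\{\text{simple supersingular $\cH(G')$-modules}\}.$$
It is compatible with composition, and it does not change if $\psi$ is composed with conjugation by an element of $G(\breve F)$.
\end{Cor}

\begin{proof}
The group $G(\breve F)$ acts transitively on the alcoves, and the stabilizer of an alcove fixes each of its walls. So $\psi$ induces a well-defined bijection $\Delta\to\Delta'$, which preserves the $c_i$ and hence identifies the two sets $P(q)$. Put $\JL_\psi(\Xi_\lambda):=\Xi_{\psi(\lambda)}$.
\end{proof}

The corollary applies to any two inner forms of each other, since both become quasi-split over $\breve F$. It also applies to unramified outer forms, such as $\SL_n$ and the unramified ${\rm SU}_n$.

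\section{Relation to elliptic conjugacy classes}

An element $\gamma\in G(F)$ is \emph{$p$-regular} if it has finite order prime to $p$. Its centralizer $Z_\gamma$ is then a connected reductive group \cite[8.1]{St68}. We say that $\gamma$ is \emph{elliptic} if the center of $Z_\gamma$ contains no nontrivial split torus. In particular, $1$ is elliptic.

\begin{Th}\label{count}
Let $N$ be the number of simple supersingular $\cH(G)$-modules. For $e\geq1$, let $n_e$ be the number of $i\in\Delta$ such that $e$ divides $c_i$. Then
$$N+1=\sum_{e\,|\,q-1}|(\bbZ/e)^\times|\,\frac{q^{n_e}-1}{q-1}=\#\{\text{elliptic $p$-regular conjugacy classes of $G(F)$}\}.$$
\end{Th}

\begin{proof}
Let $\zeta$ be a complex root of unity of order $e$ dividing $q-1$. The sum $\sum_{j=0}^{q-1}\zeta^{c_ij}$ equals $q$ if $e$ divides $c_i$, and $1$ otherwise. By \ref{param}, there are $N+2$ weights which are $q$-restricted, so that
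$$N+2=\frac1{q-1}\sum_{\zeta^{q-1}=1}\ \prod_{i\in\Delta}\ \sum_{j=0}^{q-1}\zeta^{c_ij}=\frac1{q-1}\sum_{e\,|\,q-1}|(\bbZ/e)^\times|\,q^{n_e}.$$
This gives the first equality.

For the second one, recall that by the Schur-Zassenhaus theorem, a profinite group and a finite quotient with pro-$p$ kernel have the same $p$-regular conjugacy classes. If $G$ is anisotropic, then $G(F)=I$ has $|\bbT|=N+1$ such classes, and all of them are elliptic. Suppose now that $G$ is isotropic. For $J\subsetneq\Sigma$, let $N_J$ be the number of $p$-regular classes of $K_J$, or equivalently of $\bfG_J(\Fq)$. We compute
$$E:=\sum_{J\subsetneq\Sigma}(-1)^{|\Sigma|-1-|J|}N_J$$
in two ways.

By Brauer's theorem and (H3), we have $N_J=\sum_\chi2^{|J\cap\Sigma_\chi|}$. For fixed $\chi$, the sum over \emph{all} subsets
$$\sum_{J\subset\Sigma}(-1)^{|\Sigma|-|J|}\,2^{|J\cap\Sigma_\chi|}=\prod_{s\in\Sigma_\chi}(2-1)\prod_{s\notin\Sigma_\chi}(1-1)$$
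is $1$ if $\Sigma_\chi=\Sigma$, and $0$ otherwise. The $\bbT_s$ generate $\bbT$ by \eqref{cover} and the proof of \ref{param}, so the first case occurs only for $\chi=1$. Isolating the term $J=\Sigma$ and using (H1), we get
$$E=\sum_\chi2^{|\Sigma_\chi|}-1=N+1.$$

On the other hand, let $\cB$ be the building of $G(F)$. It is a simplicial complex. Since $G$ is simply connected, a closed alcove is a strict fundamental domain, and the stabilizer of its facet of type $J$ is $K_J$. This facet has dimension $|\Sigma|-1-|J|$ and is fixed pointwise by $K_J$. So $E$ is the sum of the signs $(-1)^{\dim\mathfrak f}$ over the $G(F)$-orbits of pairs $(\gamma,\mathfrak f)$, where $\gamma$ is $p$-regular and $\mathfrak f$ is a facet fixed by $\gamma$. Every $p$-regular element has a fixed point. For a given conjugacy class, the orbits of pairs are the cells of the finite cell complex $Z_\gamma(F)\backslash\cB^\gamma$. Hence $E$ is the sum of the Euler characteristics of these spaces, over the $p$-regular classes of $G(F)$.

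By \cite[Thm.~1.9]{PY02}, the fixed point set $\cB^\gamma$ is equivariantly homeomorphic to the enlarged building of $Z_\gamma$. The latter is the product of the reduced building and of $X_*(A)\otimes\mathbb R$, where $A$ is the maximal split central torus of $Z_\gamma$. Its quotient by the subgroup generated by the parahoric subgroups of $Z_\gamma(F)$ is $\overline{\mathfrak c}\times(X_*(A)\otimes\mathbb R)$, where $\overline{\mathfrak c}$ is a closed alcove. The group $Z_\gamma(F)$ acts on the first factor by affine automorphisms, and on the second one through a lattice of translations of full rank. Contracting $\overline{\mathfrak c}$ to its barycenter, we see that $Z_\gamma(F)\backslash\cB^\gamma$ is homotopy equivalent to a compact torus of dimension $\dim A$. Its Euler characteristic is $1$ if $\gamma$ is elliptic, and $0$ otherwise. So $E$ is the number of elliptic $p$-regular classes.
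\end{proof}

For example, $N=q+q^2+\cdots+q^{r}$ for all inner forms of $\SL_{r+1}$, of the unramified ${\rm SU}_{r+1}$ and of ${\rm Sp}_{2r}$, since all $c_i$ equal $1$. For $G_2$ and $q$ odd, one has $N=q^2+q+1$.

\section{The correspondence for the inner forms of $\GL_n$}

From now on, we fix an integer $n\geq2$.

\begin{Pt}\textbf{The groups.}\label{groups}
Let $v_1,\ldots,v_n$ be the standard basis of $V:=F^n$. Define $v_i$ for all $i\in\bbZ$ by $v_{i+n}=\pi^{-1}v_i$, and put $\Lambda_i:=\sum_{j\leq i}o_Fv_j$. Let $\Pi\in\GL_n(F)$ be given by $\Pi v_i=v_{i+1}$, so that $\Pi^n=\pi^{-1}$. The inner forms of $\GL_n$ are the groups $G_\nu$, for $0\leq\nu<n$, with
$$G_\nu(F)=\{g\in\GL_n(\breve F)\ :\ \Pi^\nu\sigma(g)\Pi^{-\nu}=g\}.$$
Thus $G_0=\GL_n$, and $G_1(F)=D^\times$ for a central division algebra $D$ of dimension $n^2$. We take for $I$ the stabilizer in $G_\nu(F)$ of all the lattices $\Lambda_i\otimes o_{\breve F}$. Then
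$$\bbT=\{x\in(\Fb^\times)^{\bbZ/n}\ :\ x_{i+\nu}=x_i^q\}.$$
The element $\Pi$ lies in $G_\nu(F)$ and normalizes $I$, with $(\Pi x\Pi^{-1})_i=x_{i-1}$, and
$$\cH(G_\nu)=\bigoplus_{j\in\bbZ}\cH_\aff(G_\nu)\,T_\Pi^j.$$
For the derived group, we have $\Delta=\bbZ/n$, $\sigma(i)=i+\nu$ and $c_i=1$. The map $\widetilde\bbT\to\bbT$ of \eqref{cover} is given by $x_i=y_i/y_{i-1}$. Its image is the kernel of $\det:\bbT\to\Fq^\times$, and $\det$ is surjective by Lang's theorem.
\end{Pt}

\begin{Pt}\textbf{The weights.}\label{weights}
Let $\cA$ be the group of sequences of integers $a=(a_i)_{i\in\bbZ}$ such that
$$a_{i+n}=a_i-k(q-1)\qquad\text{for all $i$,}$$
for some integer $k=k(a)$. Put $\lambda_i(a):=a_i-a_{i+1}$ for $i\in\bbZ/n$, so that $\sum_i\lambda_i(a)=k(q-1)$. Let $\cA(q)$ be the set of $a\in\cA$ such that $\lambda(a)\in P(q)$, modulo the addition of constant sequences divisible by $q-1$. Its elements satisfy $0<k(a)<n$. The shift $(Sa)_i:=a_{i+1}$ acts on $\cA(q)$, and $S^n$ acts trivially. For $a\in\cA$, define a character of the finite torus of $G_\nu$ by
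$$\chi_{\nu,a}(x):=(x_1\cdots x_\nu)^{k(a)}\prod_{i=1}^nx_i^{a_i}.$$
For $a\in\cA(q)$, put $\Xi_{\nu,a}:=(\chi_{\nu,a},\varepsilon(\lambda(a)))$, the second component being omitted if $\nu$ is prime to $n$.
\end{Pt}

\begin{Lem}\label{GLparam}
The map $a\mapsto\Xi_{\nu,a}$ is a bijection from $\cA(q)$ onto the set of supersingular characters of $\cH_\aff(G_\nu)$. One has $\Xi_{\nu,a}(T_\Pi\,T\,T_\Pi^{-1})=\Xi_{\nu,Sa}(T)$ for all $T\in\cH_\aff(G_\nu)$.
\end{Lem}

\begin{proof}
If $x_i=y_i/y_{i-1}$ with $y\in\widetilde\bbT$, then
$$x_1\cdots x_\nu=y_\nu/y_0=y_0^{q-1}\qquad\text{and}\qquad\prod_{i=1}^nx_i^{a_i}=y_0^{-k(q-1)}\prod_{i=1}^ny_i^{\lambda_i(a)}.$$
So $\chi_{\nu,a}$ restricts to $\chi_{\lambda(a)}$ on the kernel of $\det$. The map $\cA(q)\to P(q)$ is surjective, and its fibres are obtained by adding constants $c\in\bbZ/(q-1)$. Adding $c$ multiplies $\chi_{\nu,a}$ by $\det^c$, so every extension of $\chi_{\lambda(a)}$ to $\bbT$ occurs exactly once. The first assertion now follows from \ref{param}. Next,
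$$\chi_{\nu,a}(\Pi x\Pi^{-1})=(x_0\cdots x_{\nu-1})^k\prod_{i=0}^{n-1}x_i^{a_{i+1}}=(x_0\cdots x_{\nu-1})^k\,x_0^{k(q-1)}\prod_{i=1}^nx_i^{a_{i+1}},$$
and this equals $\chi_{\nu,Sa}(x)$ because $x_0^{q-1}=x_\nu/x_0$. Finally, conjugation by $\Pi$ acts on $\Delta$ by $i\mapsto i+1$, and $\lambda_i(Sa)=\lambda_{i+1}(a)$.
\end{proof}

\begin{Pt}\textbf{The division algebra.}\label{h}
For $\nu=1$, the map $x\mapsto x_1$ identifies $\bbT$ with $\bbF_{q^n}^\times$, and
$$\Xi_{1,a}(x)=x_1^{h(a)},\qquad h(a):=k(a)+\sum_{i=1}^na_iq^{i-1}.$$
So \ref{GLparam} says that $h$ is a bijection from $\cA(q)$ onto the set of classes in $\bbZ/(q^n-1)$ not divisible by $\frac{q^n-1}{q-1}$, and that $h(a)\equiv q\,h(Sa)$. In particular, the $S$-orbit of $a$ has length $n$ if and only if $h(a)$ is $q$-primitive.
\end{Pt}

Let $a\in\cA(q)$ have an $S$-orbit of length $d$, and let $z\in\Fb^\times$. We extend $\Xi_{\nu,a}$ to $\bigoplus_j\cH_\aff(G_\nu)T_\Pi^{dj}$ by $T_\Pi^{-d}\mapsto z$, and denote the induced $\cH(G_\nu)$-module by $M_\nu(a,z)$.

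\begin{Th}\label{inner}
For all $\nu$ and $\nu'$, the rule $\JL(M_\nu(a,z)):=M_{\nu'}(a,z)$ is a dimension-preserving bijection between the isomorphism classes of simple supersingular modules of $\cH(G_\nu)$ and of $\cH(G_{\nu'})$. For $\nu'=1$, its target is the set of irreducible smooth representations of $D^\times$ of dimension $>1$. Moreover, for all $\nu$, the rule
$$\rho(M_\nu(a,z)):=\rho(h(a),z)$$
is a bijection from the simple supersingular $\cH(G_\nu)$-modules of dimension $n$ onto the irreducible representations of $\Gal(\overline F/F)$ of dimension $n$.
\end{Th}

\begin{proof}
By \ref{GLparam}, the restriction of $M_\nu(a,z)$ to $\cH_\aff$ is the sum of the $d$ distinct characters $\Xi_{\nu,S^ja}$. They are permuted cyclically by $T_\Pi$, and $T_\Pi^{-d}$ acts by $z$. So the module is simple, and its isomorphism class is equivalent to the datum of $z$ and of the orbit of $a$.

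Conversely, let $M$ be a simple module containing $\Xi_{\nu,a}$, and let $M_a$ be the corresponding eigenspace. Then $M=\bigoplus_{j=0}^{d-1}T_\Pi^jM_a$, and $M_a$ is simple over $\Fb[T_\Pi^{\pm d}]$, hence a line. So $M\simeq M_\nu(a,z)$ for some $z$. This proves the first assertion.

The normal pro-$p$ subgroup $I_1$ of $D^\times$ acts trivially on every irreducible smooth representation. By \ref{h}, a character of $\bbT$ is supersingular exactly when it is not fixed by $\Pi$, which gives the second assertion. The last one follows from \ref{h} and \ref{galois}.
\end{proof}

\section{Relation to Grosse-Kl\"onne's functor}

\begin{Pt}
In this section, $F$ is a finite extension of $\bbQ_p$. We consider Lubin-Tate $(\varphi,\Gamma)$-modules for the series $\pi t+t^q$, so that $\Gamma=o_F^\times$, $\varphi(t)=t^q$ and $\gamma(t)\equiv\overline\gamma t \bmod t^2$. Let $M=M_0(a,z)$ have dimension $n$. Grosse-Kl\"onne attaches to $M$ a \emph{standard cyclic} $(\varphi,\Gamma)$-module, cf.~\cite[1.3, 1.4 and Lem.~5.1]{GK20}. It has a basis $(e_j)_{j\in\bbZ/n}$ such that
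\begin{equation}\label{cyclic}
\varphi(e_{j+1})\in\Fb^\times\cdot t^{\lambda_j(a)+1-q}\,e_j,\qquad\gamma(e_j)\in\overline\gamma^{\,-a_j}(1+t\,\Fb[[t]])\,e_j.
\end{equation}
His functor can be renormalized by automorphisms of the Hecke algebra, such as the reversal of the affine diagram, and \eqref{cyclic} is the normalization that we use. Let $V(M)$ be the associated Galois representation.
\end{Pt}

\begin{Prop}\label{GK}
The representation $V(M)$ is an unramified twist of $\rho(M)^\vee\otimes\omega_f$.
\end{Prop}

\begin{proof}
For $j\in\bbZ$, put $g_j:=t^{a_j}e_j$. Then $\varphi(g_{j})\in\Fb^\times\cdot t^{(q-1)(a_j-1)}g_{j-1}$ and $g_0=t^{k(q-1)}g_n$. Hence
$$\varphi^n(g_n)\in\Fb^\times\cdot t^{-(q-1)h'}g_n,\qquad h':=\frac{q^n-1}{q-1}-h(a).$$
Adding a multiple of $q-1$ to $a$, we may assume that $0<h'<q^n-1$. We have $\gamma(g_n)=b_\gamma g_n$ with $b_\gamma\in1+t\,\Fb[[t]]$. Since $\gamma$ commutes with $\varphi^n$, the series $b_\gamma$ satisfies $\varphi^n(b_\gamma)/b_\gamma=(t/\gamma(t))^{(q-1)h'}$, and this equation determines it. In the basis $g_n,\varphi(g_n),\ldots,\varphi^{n-1}(g_n)$, we thus recognize the $(\varphi,\Gamma)$-module of an unramified twist of $\ind(\omega_{nf}^{h'})$, as computed in \cite[Thm.~10.7, Cor.~10.10]{PS}. It remains to note that $\omega_{nf}^{h'}=\omega_{nf}^{-h(a)}\omega_f$.
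\end{proof}

For instance, let $n=2$, $k=1$ and $(a_1,a_2)=(0,1-m)$ with $1\leq m\leq q-1$. Then $h'=qm$, so $V(M)$ is a twist of $\ind(\omega_{2f}^m)$ by an unramified character. This agrees with \cite[Prop.~8.8]{PS}, where the operator attached to $x\in\bbT$ is our $T_x^{-1}$.

\section{The realization in the Lubin-Tate space}

The field $F$ is again arbitrary. In this section, $I$, $\bbT$ and $\cH_\aff$ refer to $G_0=\GL_n$, so that $\Sigma=\bbZ/n$. Let $C$ be the completion of $\overline F$, with valuation ring $o_C$ and maximal ideal $\fm_C$, and let $[\cdot]:\Fb\to o_C$ be the Teichm\"uller map. For nonzero elements $b,b'$ of a line over $C$, we write $b\sim b'$ if $b/b'\in1+\fm_C$.

\begin{Pt}\textbf{Modular units.}
Let $F_n/F$ be the unramified extension of degree $n$, and $\cF$ the Lubin-Tate group of $F_n$ for the series $\pi X+X^{q^n}$. Its reduction $\bbH$ is a formal $o_F$-module of height $n$ over $\Fb$, with a standard coordinate. Its endomorphism ring is generated by $o_{F_n}$ and $\phi(X)=X^q$. We identify it with the maximal order $o_D$ by sending $\phi$ to $\Pi^{-1}$, and $b\in o_{F_n}$ to the diagonal matrix with entries $b,\sigma(b),\ldots,\sigma^{n-1}(b)$. The image $\overline\delta\in\bbF_{q^n}^\times$ of $\delta\in o_D^\times$ under the identification of \ref{h} is then its derivative at the origin.

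Let $R_0$ be the deformation ring of $\bbH$ over $o_{\breve F}$. A coordinate on a deformation is \emph{good} if it lifts the standard coordinate of $\bbH$. Fix a good coordinate $X$ on the universal deformation. Let $R_1$ be the finite $R_0$-algebra classifying Drinfeld level structures on the $\pi$-torsion, indexed by $\Lambda_n/\Lambda_0$. It is a regular local ring with parameters $X(v_1),\ldots,X(v_n)$ \cite[Prop.~4.3]{D74}. Put
$$R:=R_1^{I_1},$$
and let $\underline\omega=R\,dX$ be the cotangent space at the origin of the universal deformation over $R$. A \emph{modular unit of weight $k\in\bbZ$} is a generator of the $R[1/\pi]$-module $\underline\omega^{\otimes k}[1/\pi]$. For $1\leq i\leq n$ and $a\in\cA$, put
$$U_i:=\prod_{w\in\Lambda_{i-1}/\Lambda_0}X(v_i+w)\in R,\qquad f_a:=(dX)^{k(a)}\prod_{i=1}^nU_i^{a_i}.$$
\end{Pt}

\begin{Lem}\label{units}
The modular units are the elements $cf_a$ with $c\in R^\times$ and $a\in\cA$.
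\end{Lem}

\begin{proof}
The group $I_1$ acts on $R_1$ through a faithful action of its image in $\GL_n(\Fq)$, which has order $m:=\prod_{i=1}^nq^{i-1}$. So $R_1$ has rank $m$ over the local domain $R$, and $R_1/\fm_RR_1$ has length at least $m$. The initial form of $U_i$ in the graded ring $\Fb[X_1,\ldots,X_n]$ of $R_1$ is the product of the $q^{i-1}$ linear forms in $X_i+\Fq X_1+\cdots+\Fq X_{i-1}$. These $n$ initial forms vanish simultaneously only at the origin, so $R_1/(U_1,\ldots,U_n)$ has length at most $m$. It follows that $\fm_RR_1=(U_1,\ldots,U_n)R_1$ and that $R_1$ is free over $R$. Hence the $U_i$ generate $\fm_R$. As $\dim R=n$, the ring $R$ is regular, and the $U_i$ are prime elements in it.

By the definition of a level structure, $\pi$ is a unit multiple of $\prod_{v\neq0}X(v)$, where $v$ runs through $\Lambda_n/\Lambda_0$, hence of $\prod_iU_i^{q-1}$. So $R[1/\pi]^\times$ is generated by $R^\times$ and the $U_i$. Finally, $a\mapsto(k(a),a_1,\ldots,a_n)$ is a bijection $\cA\to\bbZ^{n+1}$.
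\end{proof}

\begin{Pt}\textbf{The tower.}\label{tower}
Let $\cM$ be the set of $C$-points of the Lubin-Tate tower. A point $x$ consists of a deformation $H$, given by a continuous homomorphism $R_0\to o_C$, and of an isomorphism from $V/\Lambda_0$ onto its group of torsion points. The group $o_D^\times$ acts on $\cM$, by composition with the isomorphism from the special fibre of $H$ to $\bbH$.

For a lattice $\Lambda\supset\Lambda_0$, let $H_\Lambda$ be the quotient of $H$ by $\Lambda/\Lambda_0$. If $Y$ is a coordinate on $H$, then its norm $\prod_{w\in\Lambda/\Lambda_0}Y(\,\cdot+w)$ is a coordinate on $H_\Lambda$, cf.~\cite[Thm.~1.4]{L67} and \cite[Prop.~4.4]{D74}. We view $H_\Lambda$ as a deformation of $\bbH$, by requiring that the isogeny $H\to H_\Lambda$ lift a power of $\phi$. Then norms of good coordinates are good. Since $\phi^n=\pi$, multiplication by $\pi$ induces an isomorphism of deformations $H_{\pi^{-1}\Lambda}\simeq H_\Lambda$, and we use it to define $H_\Lambda$ for all lattices $\Lambda\subset V$. The group of torsion points of $H_\Lambda$ is $V/\Lambda$. The isogenies $H_\Lambda\to H_{\Lambda'}$ for $\Lambda\subset\Lambda'$ identify all the cotangent spaces over $C$ with a single line $\underline\omega_x$.

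For $g\in\GL_n(F)$, let $xg$ be the point given by $H_{g\Lambda_0}$ and $g:V/\Lambda_0\to V/g\Lambda_0$. When $\det g$ is a unit, this is the usual action on the tower. We have $\underline\omega_{xg}=\underline\omega_x$. A modular unit $f$ of weight $k$ has a nonzero value $f(x)\in\underline\omega_x^{\otimes k}$ depending only on $xI_1$, and the operators $T_g\in\cH_\aff$ lift to the usual Hecke correspondences
$$(T_gf)(x)=\sum_{g'\in I_1gI_1/I_1}f(xg').$$
\end{Pt}

\begin{Def}
Let $\Xi=(\chi,\varepsilon)$ be a character of $\cH_\aff$. A modular unit $f$ is a \emph{residual $\Xi$-eigenform} if, for all $x\in\cM$, $t\in\bbT$ and $i\in\bbZ/n$,
$$(T_tf)(x)\sim[\chi(t)]\,f(x)\qquad\text{and}\qquad|(T_if)(x)-\varepsilon_if(x)|<\max_{g\in K_{\{i\}}}|f(xg)|.$$
\end{Def}

Here $|\cdot|$ is any norm on the line $\underline\omega_x^{\otimes k}$. In other words, we scale the function $g\mapsto f(xg)$ on $K_{\{i\}}$ so that it has supremum $1$, reduce it modulo $\fm_C$, and ask that the result be a Hecke eigenvector with eigenvalues given by $\Xi$.

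Let $x_0\in\cM$ be any point with $H=\cF$. With $y$ as in \ref{galois} and $X_\cF$ the standard coordinate on $\cF$, we trivialize $\underline\omega_{x_0}$ by $dX_\cF/y$. The \emph{CM value} of a modular unit $f$ of weight $k$ is
$$f_{\rm CM}:=f(x_0)/(dX_\cF/y)^k\in\breve F(y)^\times.$$

\begin{Th}\label{LT}
Let $\Xi=\Xi_{0,a}$ be a supersingular character of $\cH_\aff$.
\begin{itemize}
\item[(i)] There exist residual $\Xi$-eigenforms. Their least weight is $k(a)$, and those of weight $k(a)$ form a single orbit under $\pi^{\bbZ}R^\times$.
\item[(ii)] Let $f$ be one of least weight. Then $f(\delta x)\sim[\Xi_{1,a}(\delta)]\,f(x)$ for all $\delta\in o_D^\times$ and $x\in\cM$.
\item[(iii)] For the same $f$, one has $\tau(f_{\rm CM})\sim[\omega_{nf}(\tau)]^{h(a)}f_{\rm CM}$ for all $\tau$ in the inertia group of $F$.
\item[(iv)] If $F$ has characteristic $p$, one can choose $f$ such that $Tf=\Xi(T)f$ for all $T\in\cH_\aff$.
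\end{itemize}
\end{Th}

Thus the eigenform of least weight determines the representation $\JL(M)$ of $D^\times$, for any simple module $M$ containing $\Xi$, up to unramified twist. In the same way, it determines $\rho(M)$ when $M$ has dimension $n$. The proof rests on the computation of $f_a$ along an orbit of a minimal parahoric subgroup.

\begin{Pt}\textbf{Leading terms.}\label{leading}
Fix $x\in\cM$. For each lattice $\Lambda$, choose a good coordinate $X_\Lambda$ on $H_\Lambda$. Two choices differ by a factor in $1+\fm_C[[X_\Lambda]]$. So $dX_\Lambda\in\underline\omega_x$ and the values $X_\Lambda(v)\in\fm_C$, for $v\notin\Lambda$, are well defined up to $\sim$. By \ref{tower}, we have $X_{\pi\Lambda}(\pi v)\sim X_\Lambda(v)$, and for $\Lambda\subset\Lambda'$ and $v\notin\Lambda'$,
\begin{equation}\label{norm}
X_{\Lambda'}(v)\sim\prod_{w\in\Lambda'/\Lambda}X_\Lambda(v+w),\qquad dX_{\Lambda'}\sim\Big(\prod_{0\neq w\in\Lambda'/\Lambda}X_\Lambda(w)\Big)\,dX_\Lambda.
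\end{equation}
Moreover, the group law and the action of $o_F$ are linear modulo terms of degree $2$. Hence, for $c\in\Fq$ and $v,w\in\pi^{-1}\Lambda/\Lambda$,
\begin{equation}\label{linear}
|X_\Lambda(cv+w)-[c]X_\Lambda(v)-X_\Lambda(w)|\leq\max(|X_\Lambda(v)|,|X_\Lambda(w)|)^2.
\end{equation}
For $i\in\bbZ$, put
$$u_i(x):=X_{\Lambda_{i-1}}(v_i),\qquad\eta_i(x):=dX_{\Lambda_i}.$$
At a translate $xg$, these become $X_{g\Lambda_{i-1}}(gv_i)$ and $dX_{g\Lambda_i}$. We have $u_{i+n}\sim u_i$. By \eqref{norm} and \eqref{linear}, we also have $U_i\sim u_i$ for $1\leq i\leq n$, and $\eta_i\sim-u_i^{q-1}\eta_{i-1}$ for all $i$. Since $a_{i+n}=a_i-k(q-1)$, the last relation gives $\eta_i^ku_{i+n}^{a_{i+n}}\sim(-1)^k\eta_{i-1}^ku_i^{a_i}$. Starting from $j=0$, we deduce that for all $a\in\cA$ and $j\in\bbZ$,
\begin{equation}\label{window}
f_a\sim(-1)^{jk}\,\eta_j^k\prod_{i=j+1}^{j+n}u_i^{a_i}.
\end{equation}
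\end{Pt}

\begin{Pt}\textbf{A minimal parahoric subgroup.}\label{panel}
Fix also $i\in\bbZ$, and let $W:=\Lambda_{i+1}/\Lambda_{i-1}$, a plane over $\Fq$. The group $K_{\{i\}}$ is the stabilizer of the $\Lambda_j$ with $j\not\equiv i \bmod n$. Let $K'\subset K_{\{i\}}$ be the subgroup of elements which have determinant $1$ on $W$ and act trivially on $\Lambda_j/\Lambda_{j-1}$ for $j\not\equiv i,i+1$. It contains $I_1$, and $K_{\{i\}}=K'I$. For $g\in K'$, we write $P$ and $Q$ for the images of $gv_i$ and $gv_{i+1}$ in $W$.

Take for $n_i\in K'$ the element sending $v_i$ to $v_{i+1}$ and $v_{i+1}$ to $-v_i$, and fixing the $v_j$ with $j\not\equiv i,i+1$. As $g'$ runs through the $q$ cosets in $I_1n_iI_1/I_1$, the vector $gg'v_i$ runs through $Q+\Fq P$. So $T_i$ acts on functions on $K'$ which depend only on $P$ by
\begin{equation}\label{hecke}
(T_i\Phi)(P)=\sum_{c\in\Fq}\Phi(Q+cP).
\end{equation}
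Write $Y:=X_{\Lambda_{i-1}}$, choose $P_0\in W$ with $|Y(P_0)|$ maximal, and put
$$\ell(P):=Y(P)/Y(P_0)\bmod\fm_C.$$
By \eqref{linear}, $\ell:W\to\Fb$ is a nonzero $\Fq$-linear map.
\end{Pt}

\begin{Lem}\label{key}
Let $a\in\cA$. There is a nonzero $A\in\underline\omega_x^{\otimes k}$ such that $f_a(xg)\sim A\cdot Y(P)^{\lambda_i(a)}$ for all $g\in K'$.
\end{Lem}

\begin{proof}
We apply \eqref{window} at the point $xg$, with $j=i-1$. Up to $\sim$, the factors $\eta_{i-1}$ and $u_{i+2},\ldots,u_{i+n-1}$ do not depend on $g$. The remaining factor is $u_i^{\lambda_i(a)}(u_iu_{i+1})^{a_{i+1}}$. We have $u_i(xg)\sim Y(P)$, and by \eqref{norm},
$$(u_iu_{i+1})(xg)\sim Y(P)\prod_{c\in\Fq}Y(Q+cP).$$
It remains to see that this product is independent of $g$ up to $\sim$. It is taken over a system of generators of the $q+1$ lines of $W$. By \eqref{linear}, rescaling the generators multiplies it, up to $\sim$, by the Teichm\"uller lift of the product of the scalars. That product of scalars can be read off from the corresponding expression in the symmetric algebra of $W$, namely the Moore determinant
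$$P\prod_{c\in\Fq}(Q+cP)=PQ^q-P^qQ.$$
This element is invariant under $\SL(W)$, so the product of the scalars is $1$.
\end{proof}

\begin{Lem}\label{kernel}
For every $i$, there is a point $x\in\cM$ for which $\ell$ is not injective.
\end{Lem}

\begin{proof}
Take any $x$. If $\ell$ is injective for the pair $(x,j)$, then $|Y|$ is constant on $W\setminus\{0\}$, and so $|u_{j+1}(x)|=|u_j(x)|^q<|u_j(x)|$ by \eqref{norm}. Since $|u_j(x)|$ is periodic in $j$, there is a $j$ for which $\ell$ is not injective. The point $x\Pi^{j-i}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT}]
(i) An element $c\in R^\times$ satisfies $c(x)\sim[\overline c]$ for all $x$, where $\overline c\in\Fb^\times$ is its residue. So multiplication by $c$ does not affect the property of being a residual $\Xi$-eigenform. By \ref{units}, it therefore suffices to consider the $f_b$ for $b\in\cA$.

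An element $t\in\bbT$ fixes each $\Lambda_i$ and multiplies $v_i$ by $t_i$ modulo $\Lambda_{i-1}$. By \eqref{linear},
\begin{equation}\label{torus}
T_tf_b\sim[\chi_{0,b}(t)]\,f_b.
\end{equation}
In particular, the maximum of $|f_b(xg)|$ over $K_{\{i\}}$ is attained on $K'$. If $\lambda:=\lambda_i(b)\geq0$, then by \ref{key} the scaled reduction of $g\mapsto f_b(xg)$ on $K'$ is $\Phi(P)=\ell(P)^\lambda$, where $0^0=1$. The power sum $\sum_{c\in\Fq}c^j$ is $0$ for $0\leq j<q-1$, and $-1$ for $j=q-1$. Expanding $(\ell(Q)+c\,\ell(P))^\lambda$ in \eqref{hecke}, we obtain
\begin{equation}\label{eigen}
T_i\Phi=0\quad\text{if $0\leq\lambda<q-1$},\qquad T_i\Phi=-\Phi\quad\text{if $\lambda=q-1$}.
\end{equation}
By \eqref{torus} and \eqref{eigen}, $f_a$ is a residual $\Xi$-eigenform, for any representative $a\in\cA$.

Conversely, let $f_b$ be a residual $\Xi$-eigenform. By \eqref{torus}, we have $b_i\equiv a_i \bmod (q-1)$ for all $i$. We claim that $\lambda_i(b)\geq\lambda_i(a)$ for all $i$.

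Suppose first that $\lambda_i(b)<0$. Choose $x$ as in \ref{kernel}, so that $L:=\ker\ell$ is a line. Then $|Y|$ is constant on $L\setminus\{0\}$, and strictly larger outside $L$. By \ref{key}, the scaled reduction $\Phi$ of $g\mapsto f_b(xg)$ is a function of $P$ with support exactly $L\setminus\{0\}$. If $P\notin L$, exactly one of the vectors $Q+cP$ lies in $L$. Hence $(T_i\Phi)(P)\neq0=\Phi(P)$, and $\Phi$ is not an eigenvector. This contradiction shows that $\lambda_i(b)\geq0$.

As $\lambda_i(b)\equiv\lambda_i(a) \bmod (q-1)$, the claim could now fail only for $\lambda_i(b)=0$ and $\lambda_i(a)=q-1$. This is excluded by \eqref{eigen}, since then $\varepsilon_i=-1$.

Summing over $i\in\bbZ/n$, we get $k(b)\geq k(a)$. Equality holds if and only if $\lambda(b)=\lambda(a)$, i.e.\ if and only if $b-a$ is a constant $m(q-1)$. In this case $f_b\in\pi^mR^\times f_a$, by the proof of \ref{units}. This proves (i).

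\vskip5pt
(ii) By (i), we may assume that $f=f_a$. The points $x$ and $\delta x$ have the same formal module and the same level structure. A good coordinate for $\delta x$ is obtained by substituting a good coordinate for $x$ into a lift of the power series $\delta$. Up to $\sim$, this multiplies $dX$ and each nonzero value $X(v)$ by $[\overline\delta]$. As $U_i$ is a product of $q^{i-1}$ such values, $f_a$ is multiplied by $[\overline\delta]^{h(a)}$. This is $[\Xi_{1,a}(\delta)]$ by \ref{h}.

\vskip5pt
(iii) The nonzero $\pi$-torsion points of $\cF$ are the products of $y$ with the $(q^n-1)$-th roots of unity, and $y$ is a uniformizer of $\breve F(y)$. So $U_i(x_0)$ has valuation $q^{i-1}$ in this field, and $(f_a)_{\rm CM}$ has valuation $k(a)+\sum_ia_iq^{i-1}=h(a)$. Inertia fixes $\pi$, fixes the units of $\breve F(y)$ up to $\sim$, and multiplies $y$ by $[\omega_{nf}]$. The assertion follows.

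\vskip5pt
(iv) Here $F=\Fq((\pi))$. We may take for the universal deformation the additive group, with $\Fq$ acting linearly and $\pi$ acting by
$$\pi X+t_1X^q+\cdots+t_{n-1}X^{q^{n-1}}+X^{q^n}$$
over $R_0=o_{\breve F}[[t_1,\ldots,t_{n-1}]]$, cf.~\cite[\S4]{D74}. At a point $x$, the norm of $X$ for a finite $o_F$-submodule is a monic $\Fq$-linear polynomial. The quotient, in this coordinate, is therefore again of the displayed form, so the norm is the coordinate $X$ of the quotient. Moreover, the norm for the $\pi$-torsion is the displayed polynomial itself. Taking these norms for the $X_\Lambda$, every relation $\sim$ in \ref{leading}, \ref{key} and \eqref{torus} becomes an equality, and $Y:W\to C$ is $\Fq$-linear. The computation leading to \eqref{eigen} then applies to $Y(P)^{\lambda_i(a)}$ itself. It gives $T_if_a=\varepsilon_if_a$, and the $T_i$ and $T_t$ generate $\cH_\aff$.
\end{proof}

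\end{document}
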